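\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\C{\mathbb{C}}
\def\p{\mathbb{P}}
\def\bG{\mathbb{G}}
\def\k{\Bbbk}
\def\sl{\mathfrak{sl}}
\def\l{\lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\1{\mathbf{1}}
\def\O{\mathcal{O}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\R{\mathcal{R}}
\def\sL{\mathcal{L}}
\def\sM{\mathcal{M}}
\def\sN{\mathcal{N}}
\def\sP{\mathcal{P}}
\def\sQ{\mathcal{Q}}
\def\sV{\mathcal{V}}
\def\sW{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
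\DeclareMathOperator{\At}{At}

\begin{document}

\title{Categorical $\sl_2$ actions on coherent sheaves with and without deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis, Kamnitzer and Licata obtain a strong categorical $\sl_2$ action from Fourier--Mukai kernels, their divided powers, and a deformation of every weight variety. Outside characteristic two we replace their hypotheses by necessary and sufficient ones. All that remains of the deformations is one Hochschild class on one variety. In characteristic zero, formality and the existence of divided powers hold even without this class, and the class exists automatically for sheaf kernels on symplectic varieties. It cannot be omitted in general: we give a counterexample for every highest weight $N \ge 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Actions of $\sl_2$ by kernels}
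Suppose that the weight spaces of a representation of $\sl_2$ have been lifted to derived categories of varieties $Y(\l)$, and the generators to Fourier--Mukai kernels $\E$ and $\F$. Usually one can compute the adjoints of these kernels and the cohomology sheaves of their convolutions. The theory of Chuang--Rouquier \cite{CR}, Lauda \cite{L} and Rouquier \cite{R} asks for more. The convolutions must split, and there must be endomorphisms $X$ of $\E$ (the dot) and $T$ of $\E * \E$ (the crossing) satisfying the nil affine Hecke relations. One then speaks of a strong categorical $\sl_2$ action.

The main theorem of Cautis, Kamnitzer and Licata \cite[Theorem 2.5]{CKL} produces this structure from a geometric categorical $\sl_2$ action. Besides adjunction and the commutator relation, it assumes sheaves $\E^{(r)}$ lifting all divided powers, a condition on their supports, and a nondegenerate deformation of each $Y(\l)$. In this paper we determine how much of this is needed.

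\subsection{Weak geometric actions and strong actions}
A \emph{weak geometric action} (section \ref{se:weak}) consists of the varieties and the kernels $\E$, $\F$ alone. We require adjunction, the commutator relation on cohomology, and one condition on $\E * \E$ in weight zero. All of these hold in any strong action.

Our main result, Theorem \ref{th:main}, says the following outside characteristic two. A weak geometric action of highest weight $N \ge 3$ extends to a strong action if and only if one variety, $Y(-1)$ or $Y(-2)$ according to parity, carries a degree two Hochschild class which is not transient. Informally, this is a first order, possibly noncommutative, deformation along which $\E$ does not deform. With its supplement in characteristic two, the theorem recovers the strong actions of \cite{CKL} over every field.

In \cite{CKL} the deformations also serve to split the convolutions. Theorem \ref{th:formal} shows that in characteristic zero they are never needed for this, and that the divided powers always exist.

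\subsection{Relation to work of Cautis and Lauda}
The closest earlier result is Cautis's rigidity theorem for $(\mathfrak g,\theta)$ actions \cite{C}. It concerns all simply laced $\mathfrak g$ and does not assume divided powers. It does assume that the commutator relation is already split, and that every weight carries a class $\theta$ with a Lefschetz property. For $\sl_2$ we remove the splitting and the Lefschetz property, and use a class in one weight only. Section \ref{se:fold} shows that our condition in weight zero is needed in the setting of \cite{C} as well.

We borrow several tools. The computation of Hom spaces by adjunction is that of \cite{CKL,CL,C}, and transient classes come from \cite{CKL}. The definition of $T$ by its degree, the use of $T\theta T$, and the identity (\ref{eq:R2}) come from \cite{C}. Our starting elements are Lauda's bubble and curl \cite{L}. The new tools are a derivation which replaces the commutator with $X$ before $X$ is known to exist (Lemma \ref{lem:delta}), and a rule for moving a dot to the next weight (Proposition \ref{prop:move}).

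When Hom spaces are finite dimensional, the strong actions obtained here give 2-representations of Lauda's 2-category \cite[Theorem 1.1]{CL} and equivalences $D(Y(\l)) \cong D(Y(-\l))$ \cite[Theorem 2.8]{CKL2}.

\subsection{Symplectic varieties and a counterexample}
For sheaf kernels on quasi-projective symplectic varieties in characteristic zero, the required class always exists (Theorem \ref{th:symp}). So no deformation has to be constructed or checked for the cotangent bundles of \cite{CKL}, or for the moduli spaces of Addington--Takahashi \cite{AT}, who use twistor families.

One would like to drop the deformations for all varieties, but this is impossible. For every $N \ge 3$ we construct bundles over the cotangent bundles of Grassmannians which satisfy every condition of \cite{CKL} not involving a deformation, and whose kernels admit no strong action (Theorem \ref{th:counter}).

\section{Main definitions and results}

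We work over a field $\k$. Varieties are smooth and connected and carry an action of the multiplicative group, and $D(Y)$ is the bounded derived category of equivariant coherent sheaves. The group action may be omitted throughout. A kernel is an object of $D(Y \times Y')$ whose support is proper over both factors. We write $*$ for convolution, $\A_R$ and $\A_L$ for adjoint kernels, $I$ for identity morphisms, and $\{1\}$ for the equivariant shift. Put
$$\la d \ra = [d]\{-d\}, \qquad \Hom^d(\A,\A') = \Hom(\A,\A'\la d \ra), \qquad \HH^2(Y) = \End^2(\O_\Delta).$$
The cohomology $H^\star$ of a Grassmannian or flag variety is graded by $\la \cdot \ra$, symmetrically about zero, and $H^\star(\p^{-1})=0$.

\subsection{Weak geometric actions}\label{se:weak}
A {\bf weak geometric action} of highest weight $N$ has the following data.
\begin{enumerate}
\item Nonempty varieties $Y(-N), Y(-N+2), \dots, Y(N)$. All other $Y(\l)$ are empty.
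\item Kernels $\E(\l)$ from $Y(\l-1)$ to $Y(\l+1)$, and $\F(\l)$ in the opposite direction.
\end{enumerate}
These are subject to four conditions.
\begin{enumerate}
\item[(W1)] $\End(\O_\Delta) = \k \cdot I$ on each nonempty $Y(\l)$.
\item[(W2)] $\E(\l)_R \cong \F(\l)\la \l \ra$ and $\E(\l)_L \cong \F(\l)\la -\l \ra$.
\item[(W3)] There are kernels $\sP$ with $\H^*(\sP) \cong \O_\Delta \otimes H^\star(\p^{|\l|-1})$ such that
\begin{align*}
\F(\l+1) * \E(\l+1) &\cong \E(\l-1) * \F(\l-1) \oplus \sP && (\l \le 0),\\
\E(\l-1) * \F(\l-1) &\cong \F(\l+1) * \E(\l+1) \oplus \sP && (\l \ge 0).
\end{align*}
\item[(W4)] If $N \ge 4$ is even, there is an exact triangle $\G\la 1 \ra \to \E(1) * \E(-1) \to \G\la -1 \ra$ for some kernel $\G$.
\end{enumerate}

\subsection{Strong actions}
We say that the action {\bf extends to a strong action} if the following hold. As in the construction of \cite{CKL}, all morphisms are morphisms of kernels. Subscripts give positions in a convolution, counted from the left.
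\begin{enumerate}
\item[(S1)] There are $X(\l) \in \End^2(\E(\l))$ and $T(\l) \in \End^{-2}(\E(\l+1) * \E(\l-1))$ with
$$T^2 = 0, \qquad T_1T_2T_1 = T_2T_1T_2, \qquad X_1T - TX_2 = I = TX_1 - X_2T.$$
\item[(S2)] For $\l \le 0$, let $\sigma$ be the mate of $T(\l)$ and $\eta$ the unit of adjunction. Then
$$\sigma + \sum_{j=0}^{-\l-1} (I * X^j) \circ \eta : \E * \F \oplus \O_\Delta \otimes H^\star(\p^{-\l-1}) \to \F * \E$$
is an isomorphism. The mirror statement holds for $\l \ge 0$.
\item[(S3)] There are kernels $\E^{(r)}(\l)$ from $Y(\l-r)$ to $Y(\l+r)$ and $\F^{(r)}(\l)$ in the opposite direction, equal to $\E$ and $\F$ for $r=1$. The right and left adjoints of $\E^{(r)}(\l)$ are $\F^{(r)}(\l)\la r\l \ra$ and $\F^{(r)}(\l)\la -r\l \ra$, and
$$\E^{(r)} * \E^{(s)} \cong \E^{(r+s)} \otimes H^\star(\bG(r,r+s)).$$
Between nonempty varieties, $\End^d(\E^{(r)})$ is zero for $d<0$ and is $\k$ for $d=0$.
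\item[(S4)] If $r=1$ or $s=1$, such an isomorphism is given by the powers of $X$ composed with the inclusion of the bottom summand, and also by these powers composed with the projection to the top summand.
\end{enumerate}
These are conditions (ii)--(vi) of \cite[\S 2.1]{CKL}. The remaining condition there says that Hom spaces in $D(Y(\l))$ are finite dimensional. It concerns only the varieties, and we do not use it.

\subsection{The main result}
Let $2-N \le \l \le 0$. A class $\theta \in \HH^2(Y(\l))$ is {\bf transient} if $\theta * I = I * \theta'$ in $\End^2(\E(\l-1))$ for some $\theta' \in \HH^2(Y(\l-2))$. Transient classes form a subspace $V(\l)^{tr}$. Put $\nu = 1$ if $N$ is odd and $\nu = 2$ if $N$ is even.

\begin{Theorem}\label{th:main}
Consider a weak geometric action of highest weight $N$.
\begin{enumerate}
\item If $\operatorname{char}\k \ne 2$, it extends to a strong action if and only if $N \le 2$ or $\HH^2(Y(-\nu))$ contains a class which is not transient.
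\item If $\operatorname{char}\k = 2$, it extends whenever $N$ is odd or zero. For even $N \ge 2$ it extends provided that $Y(0)$, and also $Y(-2)$ if $N \ge 4$, carry classes which are not transient.
\end{enumerate}
In these cases, for $N \ge 3$, the choices of $(X,T)$ are parametrized by $V(-\nu)^{tr} \times \k^\times$.
\end{Theorem}

\begin{Theorem}\label{th:formal}
Suppose the positive integers among $N, N-2, N-4, \dots$ are invertible in $\k$. Then in every weak geometric action of highest weight $N$ we have $\sP \cong \O_\Delta \otimes H^\star(\p^{|\l|-1})$ in all weights, and there are divided powers satisfying {\rm (S3)}.
\end{Theorem}

\begin{Remark}
For even $N$ in characteristic two we prove only that our condition is sufficient. We also do not decide whether the hypothesis on $\k$ in Theorem \ref{th:formal} is optimal.
\end{Remark}

\section{The main examples}

This section applies Theorem \ref{th:main} and tests its hypotheses. Sections \ref{se:dots}--\ref{se:hecke} do not depend on it.

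\subsection{Symplectic varieties}

\begin{Theorem}\label{th:symp}
Consider a weak geometric action with $N \ge 3$ in characteristic zero. Suppose that $Y = Y(-\nu)$ is quasi-projective, that $\Lambda^2T_Y\{-2\}$ has an invariant nondegenerate section $\pi$, and that $\E(-\nu-1)$ is a sheaf. Then the action extends to a strong action.
\end{Theorem}

The proof detects an obstruction by its trace, as is done on compact hyperk\"ahler manifolds in \cite{M,B}.

\begin{proof}
Write $\dim Y = 2m$, $Z = Y(-\nu-2)$ and $\E = \E(-\nu-1)$. Up to line bundles, the two adjoints of $\E$ are $\E^\vee[\dim Z]$ and $\E^\vee[\dim Y]$. So (W2) gives $\dim Z = 2m-2\nu-2$.

Regard $\pi$ as a class in $\HH^2(Y)$, and choose a very ample equivariant line bundle $\sM$. Suppose all conjugates of $\pi$ by powers of $\sM$ are transient. We now forget the group action and pass to the algebraic closure of $\k$.

For a general point $z \in Z$ the transform $\G = \Phi_\E(\O_z)$ is a sheaf with proper support, by generic flatness. It is nonzero by (W3). By transience, the $m$th power of each conjugate of $\pi$ acts on $\G$ through $\Ext^{2m}(\O_z,\O_z) = 0$. Thus $\pi^m$ acts by zero on $\G \otimes \sM^j$ for all $j$.

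Trivialize $\omega_Y$ using $\Lambda^m\pi$. For a sheaf $\A$ with proper support, let $t(\A) \in \k$ be the Serre trace of $\pi^m : \A \to \A \otimes \omega_Y[2m]$. This is additive in short exact sequences. Indeed, if we scale the extension class, the trace is a regular function of the scalar which is constant away from zero. Since $\pi$ acts on $\O_y$ by $\pi_y \in \Lambda^2T_y = \Ext^2(\O_y,\O_y)$, the number $t(\O_y)$ is a nonzero constant.

We have $t(\G \otimes \sM^j) = 0$ for all $j$. By additivity this remains true after cutting $\G$ by a general hyperplane. After $\dim \operatorname{supp} \G$ cuts we reach a nonzero sheaf of finite length with $t = 0$, which is impossible in characteristic zero. So some class is not transient, and Theorem \ref{th:main} applies.
\end{proof}

\subsection{Bundles over cotangent bundles of Grassmannians}

\begin{Theorem}\label{th:counter}
For every $N \ge 3$ there are quasi-projective complex varieties $Y'(\l)$ and sheaves $\E'^{(r)}$, $\F'^{(r)}$ which satisfy conditions {\rm (i)--(iv), (vi), (vii)} of \cite[\S 2.2]{CKL}, that is, all conditions not involving a deformation, such that the resulting weak geometric action of highest weight $N$ does not extend to a strong action.
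\end{Theorem}

We start from the geometric categorical $\sl_2$ action of \cite[Theorem 3.2]{CKL} on
$$Y(\l) = T^\star\bG(k,N) = \{(M,V) : \dim V = k,\ M\C^N \subset V,\ MV = 0\}, \qquad \l = N-2k.$$
Let $\sN \subset \sl_N$ be the subscheme $M^2=0$, and let $f : Y(\l) \to \sN$ forget $V$. The kernels are line bundles on smooth subvarieties of the fibre products over $\sN$.

Choose an invertible matrix $C$ of trace zero. The quadratic form $\tr(C^{-1}M^2)$ on $\sl_N$ is invariant under $M \mapsto M + sC$. Hence it equals $\sum_{i=1}^n l_i^2$ for linear forms $l_i$ vanishing at $C$. On $\sN$ we obtain a complex
$$K = \bigl[\, \O \xrightarrow{(l_i)} \O^n \xrightarrow{(l_i)} \O \,\bigr]$$
in degrees $0,1,2$. Here and below we suppress the twists which make the maps equivariant.

\begin{Lemma}\label{lem:K}
Let $0 < |\l| < N$ and $\sM = \det V^\vee$. If $\theta \in \HH^2(Y(\l))$ acts by zero on $f^*K \otimes \sM^j$ for all $j$, then $\theta = 0$.
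\end{Lemma}

\begin{proof}
Write $Y = Y(\l)$ and $G = \bG(k,N)$. Grauert--Riemenschneider vanishing gives $H^i(Y,\O) = 0$ for $i>0$. By the Hochschild--Kostant--Rosenberg isomorphism, $\theta = (\xi,\pi) \in H^1(T_Y) \oplus H^0(\Lambda^2T_Y)$, with both components of degree $-1$ along the fibres. It acts on a complex $\A$ by $\xi \cdot \At(\A) + \frac12 \pi \cdot \At(\A)^2$, where $\At$ is the Atiyah class \cite{Ca}.

Push forward to $G$ and take degree $-1$ parts. Then $T_Y$ gives $\Omega_G$, while $\Lambda^2T_Y$ gives an extension of $\Omega_G \otimes T_G$ by $\Lambda^2\Omega_G \otimes T_G$. As $T_G$ is stable of positive slope, $\pi$ is a multiple of the Poisson bivector $\pi_0$. Also $\xi$ lies in the line $H^1(G,\Omega_G)$, which is spanned by $\pi_0 \cdot c_1(\sM)$.

Now $\At(\A \otimes \sM^j) = \At(\A) + jc_1(\sM)$. Taking the coefficient of $j$ shows that $\pi \cdot c_1(\sM)$ acts by zero on $f^*K$. So it suffices to show that the line $H^1(G,\Omega_G)$ acts nontrivially on $f^*K$. This forces first $\pi = 0$ and then $\xi = 0$.

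The line contains the Kodaira--Spencer class of the deformation $M\C^N \subset V$, $M|_V = \epsilon$, where $\epsilon^2=0$. This class acts by the obstruction to lifting $f^*K$ \cite{HT}. On the deformation we have $M^2 = \epsilon M$ and $\tr M = k\epsilon$. So $M_0 = M - k\epsilon/N$ has trace zero, and $M_0^2 = (\l/N)\epsilon M$. If we lift $l_i$ to $l_i(M_0)$, the differential squares to $(\l/N)\epsilon \tr(C^{-1}M)$. Up to sign, the obstruction is therefore
$$(\l/N)\tr(C^{-1}M) \in H^0(Y,\O)/(l_1,\dots,l_n) = \Ext^2(f^*K,f^*K).$$
Functions of degree zero on $Y$ are constant, and $f(Y)$ spans $\sl_N$. So this class vanishes only if $\tr(C^{-1}M)$ is a linear combination of the $l_i$ on $\sl_N$. Evaluation at $M=C$ shows that it is not.
\end{proof}

Next we write $K$ as the direct image of a vector bundle, in the manner of \cite{ES}. On $\sN \times \p^2$ let $\sW$ be the kernel of the surjection $\O^n \oplus \O(-1)^3 \to \O$ given by the $l_i$ and the coordinates of $\p^2$. It is an extension of $\O^n$ by $\Omega_{\p^2}$, so $\sW(2)$ is globally generated. Complete the map $\O \to \sW$ given by the $l_i$ to a surjection $\O \oplus \O(-2)^m \to \sW$, and call its kernel $\sV$. Since $\O(-1)$ and $\O(-2)$ are acyclic, the derived direct image of $\sV$ on $\sN$ is $K$.

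Let $\sN'$ be the projective bundle of rank one quotients of $\sV$. Put $Y'(\l) = Y(\l) \times_\sN \sN'$, with projection $q$ to $Y(\l)$. Then $q$ is smooth and projective, and
$$q_*\O = \O, \qquad q_*\O_{\sN'}(1) = f^*K.$$
For a sheaf $\A$ on $Y(\l) \times_\sN Y(\mu)$, let $\A'$ be its pullback to $Y'(\l) \times_{\sN'} Y'(\mu)$. This defines $\E'^{(r)}$ and $\F'^{(r)}$.

\begin{proof}[Proof of Theorem \ref{th:counter}]
We first check the conditions of \cite[\S 2.2]{CKL}. Finite dimensionality (i) holds because $Y'(\l)$ is projective over the cone $\sN$. Adjunction (ii) is preserved because the varieties and the correspondences all acquire the same relative dualizing complex. The support condition (vi) and the sheaf condition (vii) are clear.

Over an open subset of $\sN \times \p^2$ trivializing $\sV$, the kernel $\A'$ is a restriction of $\A \boxtimes \O_\Delta$. Convolutions and adjunctions commute with such restrictions. Globally, $(1 \times q)_*\A' = (q \times 1)^*\A$. In other words the kernel of $q_*$ intertwines $\A'$ and $\A$, and the same holds for $q^*$. It follows that
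\begin{equation}\label{eq:bc}
\H^j(\A_2' * \A_1') \cong \H^j(\A_2 * \A_1)'
\end{equation}
whenever $\H^j(\A_2 * \A_1)$ is a sheaf on the fibre product. Indeed, by the local description the left side then lives on the fibre product over $\sN'$. There $1 \times q$ is a closed immersion, and the two sides have the same direct image. This proves the relation (iii) for $\E' * \E'^{(r)}$.

For the commutator relation (iv) take $\l \le 0$; the other case is symmetric. Define $T'$ by projecting $\E' * \E'$ to its top cohomology sheaf and including this as the bottom one. Locally $T' = T \boxtimes I$. By (\ref{eq:gamma}), the two mates of $T'$ compose to an endomorphism of $\E' * \F'$ which is locally invertible, hence invertible. So $\F' * \E' \cong \E' * \F' \oplus \sP'$, where locally $\sP' = \sP \boxtimes \O_\Delta$.

The nonzero cohomology sheaves of $\sP'$ are thus line bundles on the diagonal. Over the open set where $M$ has maximal rank, $\E' * \F'$ vanishes, and (\ref{eq:bc}) identifies them with the required twists of $\O_\Delta$. For $\l \ne 0$ the complement is empty or has codimension $|\l|+1 \ge 2$, so these identifications extend. This proves (iv).

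Suppose the action extends to a strong one. By Theorem \ref{th:main} and (\ref{eq:transient}), there is $\theta' \in \HH^2(Y'(-\nu))$ with $T'\theta'T' = T'$, where $\theta'$ is inserted between the two factors of $\E' * \E'$. Put $\theta = q_*\theta'q^* \in \HH^2(Y(-\nu))$. The operation $q_*(\cdot)q^*$ takes $\E' * \E'$ and its truncation triangle to those of $\E * \E$. Hence $T\theta T \ne 0$.

On the other hand, $\theta'$ acts by zero on every line bundle $\sL$, since $H^2(Y'(-\nu),\O)=0$. The counit $q^*q_*\sL \to \sL$ becomes invertible after applying $q_*$. By naturality, $\theta$ acts by zero on $q_*\sL$. Taking $\sL = \O_{\sN'}(1) \otimes q^*\sM^j$, Lemma \ref{lem:K} gives $\theta=0$, a contradiction.
\end{proof}

\subsection{A folded action}\label{se:fold}
Condition (W4) cannot be omitted either. Let $N \ge 4$ be even. Keep the half $\l \le 0$ of the action on the $T^\star\bG(k,N)$, and for $\l>0$ redefine
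$$Y(\l) := Y(-\l), \qquad \E(\l) := \F(-\l), \qquad \F(\l) := \E(-\l).$$
Conditions (W1)--(W3) still hold, the relation in weight zero being a tautology. The classes in $\HH^2(Y(-2))$ which are not transient are unchanged. However,
$$\E(1) * \E(-1) \cong \E(-3) * \F(-3) \oplus \O_\Delta\la 1 \ra \oplus \O_\Delta\la -1 \ra.$$
The first summand has endomorphism ring $\C$ \cite[\S 5.4]{CKL}. So there are exactly three indecomposable summands, and (S3) fails.

This example also meets the conditions listed for an $(\sl_2,\theta)$ action in \cite[\S 2.2]{C}. For $\mathfrak g = \sl_2$ and even weights, a condition such as (W4) must therefore be added to that list.

\section{Crossings and dots}\label{se:dots}

From now on we fix a weak geometric action.

\subsection{Conventions}
We write convolution of kernels by juxtaposition, and $\1_\l$ for $\O_\Delta$ on $Y(\l)$. For a morphism $g$, the expressions $g\E$ and $\E g$ mean $g * I$ and $I * g$. Juxtaposition of morphisms is composition, and shifts are omitted from morphisms.

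Let $\R$ and $\sL$ be the right and left adjoints of $\E$, with units and counits
$$\eta : \1 \to \R\E, \quad \varepsilon : \E\R \to \1, \quad \eta' : \1 \to \E\sL, \quad \varepsilon' : \sL\E \to \1.$$
By (W2) we identify $\R(\l) = \sL(\l)\la 2\l \ra$. Condition (W3) becomes
\begin{equation}\label{eq:comm}
\begin{aligned}
\R\E\1_\l &\cong \E\R\1_\l\la 2 \ra \oplus \sP_\l && (\l \le 0),\\
\E\R\1_\l\la 2 \ra &\cong \R\E\1_\l \oplus \sP_\l\la 2\l \ra && (\l > 0),
\end{aligned}
\end{equation}
where $\sP_\l$ is an iterated extension of the $\1_\l\la -2j \ra$ with $0 \le j < |\l|$. Let $\sigma : \E\R\1_\l\la 2 \ra \to \R\E\1_\l$ be the inclusion or projection. Define $T = T(\l) \in \End^{-2}(\E\1_\l\E)$ to be its mate:
$$\sigma = (\R\E\varepsilon)(\R T\R)(\eta\E\R).$$
When we rescale $T$, we rescale $\sigma$ with it.

Exchanging the factors of each product and replacing $\l$ by $-\l$ gives the \emph{transposed} action. It reverses convolution and exchanges $\R$ with $\sL$. When transposing we replace $T$ by $-T$, which preserves (S1).

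\subsection{Endomorphisms of lowest degree}

\begin{Lemma}\label{lem:low}
Let $Y(\mu)$ and $Y(\mu+2m)$ be nonempty. Then $\Hom(\E^m\1_\mu,\E^m\1_\mu[d]\{j\}) = 0$ for $d < -m(m-1)$ and all $j$, and $\End^{-m(m-1)}(\E^m\1_\mu)$ is one dimensional. It is spanned by $T$ if $m=2$, and by $T_2T_1T_2$ if $m=3$ and $\mu \le -3$.
\end{Lemma}

\begin{proof}
By transposition we may assume $\mu+m \le 0$. We use induction on $m$, and for fixed $m$ on $\mu$, starting below $-N$ where everything vanishes. The case $m=0$ follows from (W1). For $m \ge 1$ and $0 \le i \le m$ put
\begin{equation}\label{eq:H}
H_i = \Hom^{d+2i}(\E^{m-1}\1_\mu,\ \E^i\R\E^{m-i}\1_\mu).
\end{equation}
Adjunction gives $H_0 = \End^d(\E^m\1_\mu)$ and $H_m = \End^{d+2(m+\mu-1)}(\E^m\1_{\mu-2})$. Let $\l_i = \mu+2(m-1-i)$. By (\ref{eq:comm}), $\sigma$ induces a map $H_{i+1} \to H_i$ which is split injective if $\l_i \le 0$ and split surjective otherwise. Its cokernel or kernel is
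$$C_i = \Hom^{d+2i+2\max(\l_i,0)}(\E^{m-1},\ \E^i\sP_{\l_i}\E^{m-1-i}).$$

Let $d \le -m(m-1)$. Then $H_m=0$ by induction on $\mu$. For $i \le m-2$ we have $i+\max(\l_i,0) \le m-2$, so $C_i=0$ by induction on $m$. For the same reason only the bottom cohomology sheaf of $\sP_\mu$ contributes to $C_{m-1}$. Hence
$$H_0 \cong C_{m-1} \cong \End^{d+2m-2}(\E^{m-1}\1_\mu).$$
An extra twist $\{j\}$ does not affect the argument. This proves the vanishing and the dimension count.

For $m=1$ we see that $\eta$ is the inclusion of the bottom cohomology sheaf of $\sP_\mu$. So the isomorphism from right to left sends $g$ to $T_{m-1}\cdots T_1(\E g)$. This gives the generators.
\end{proof}

In particular $T^2=0$, and any product of four crossings on $\E^3$ is zero. For $2-N \le \l \le 0$ let $\sigma' = (\varepsilon'\E\sL)(\sL T\sL)(\sL\E\eta')$ be the other mate of $T(\l)$. It spans $\Hom(\R\E,\E\R\la 2 \ra)$, which contains the projection in (\ref{eq:comm}). Thus
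\begin{equation}\label{eq:gamma}
\sigma'\sigma = \gamma I \quad \text{for some } \gamma \in \k^\times.
\end{equation}
For $y \in \End^2(\E\1_\l)$ we define scalars $a(y)$ and $b(y)$, whenever the relevant crossing is nonzero, by
$$T y_2 T = -a(y)T \ \text{ on } \E\E\1_\l, \qquad T y_1 T = b(y)T \ \text{ on } \E\1_\l\E.$$
A dot satisfying (S1) has $a=b=1$. Transposition exchanges $a$ and $b$.

\subsection{A substitute for the dot}
If $\sP_\mu$ does not split, there may be no candidate for $X$ on $\E\1_\mu$. There is nevertheless a candidate for the commutator with $X$.

\begin{Lemma}\label{lem:delta}
Let $-N \le \mu \le -2$ and $\E = \E\1_\mu$. There is an operation $\delta$ of degree two on morphisms $g : U\E \to V\E\la d \ra$, for arbitrary kernels $U,V$, with
$$\delta(gg') = (\delta g)g' + g(\delta g'), \qquad \delta(h\E) = 0, \qquad \delta(Wg) = W(\delta g)$$
for all morphisms $h$ and kernels $W$. There is also an exact sequence
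$$0 \to \HH^2(Y(\mu)) \to \End^2(\E) \xrightarrow{\tau} \k$$
such that $xg - gx = \tau(x)\,\delta g$ for all $x \in \End^2(\E)$.
\end{Lemma}

\begin{proof}
Let $\sQ$ be the truncation of $\sP_\mu$ to cohomological degrees at most two. We have a triangle $\1 \xrightarrow{i} \sQ \xrightarrow{p} \1\la -2 \ra$ and a map $j : \sQ \to \R\E$ with $ji=\eta$. The map $(\varepsilon\E)(\E j)$ is a retraction of $\E i$. So it gives a splitting $\E\sQ \cong \E \oplus \E\la -2 \ra$. By the interchange law, $g\sQ$ has a matrix of the form
$$\begin{pmatrix} g & \delta g \\ 0 & g \end{pmatrix}.$$
This defines $\delta$, and the three identities follow.

By Lemma \ref{lem:low} we have $\End^2(\E) = \Hom^2(\1,\R\E) = \Hom^2(\1,\sQ)$, since the summand $\E\R\la 2 \ra$ contributes $\End^{2+2\mu}(\E\1_{\mu-2}) = 0$. Let $\hat x \in \Hom^2(\1,\sQ)$ correspond to $x$, and put $\tau(x) = p\hat x$. This gives the exact sequence. The map $\E\hat x$ is the column with entries $x$ and $\tau(x)$. The last formula is the first entry of the identity $(g\sQ)(U\E\hat x) = (V\E\hat x)g$.
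\end{proof}

Fix $2-N \le \l \le 0$ and let $S = \End^*(\E\1_\l\E)$. In $S$, the letter $y$ will denote a degree two endomorphism of the left factor, and $x$ one of the right factor. A class on $Y(\l)$ is inserted between the factors. Define linear forms $\ell,\rho$ on $S^0$ by
$$gT = \ell(g)T, \qquad Tg = \rho(g)T,$$
and put $\kappa = \rho(\delta T)$. From $\delta(T^2)=0$ and $xT-Tx = \tau(x)\delta T$ we get
\begin{equation}\label{eq:kappa}
\ell(\delta T) = -\kappa, \qquad a(x) = -\kappa\,\tau(x).
\end{equation}

\begin{Lemma}\label{lem:J}
The map $x \mapsto Tx$ is injective. The subspace $J = \{Tx\} \oplus \k\,\delta T$ has codimension one in $S^0$, except that $J = S^0$ when $(N,\l)=(2,0)$. If $\l=0$, then $\kappa \ne 0$, and the class $\theta_0 = \varepsilon\sigma^{-1}\eta \in \HH^2(Y(0))$ satisfies $T\theta_0T = 2T$.
\end{Lemma}

\begin{proof}
Use (\ref{eq:H}) with $m=2$, $d=0$ and $\mu=\l-2$. For $\phi \in H_1 = \Hom^2(\E,\E\R\E)$ and $g : U\E \to V\E$ put
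$$\phi \cdot g = (V\varepsilon\E)(g\R\E)(U\phi).$$
The injection $H_1 \to H_0 = S^0$ is $\phi \mapsto \phi \cdot T$. Its cokernel $C_0 = \Hom(\E,\sP_\l\E)$ has dimension one if $\l<0$, and is zero if $\l=0$.

Next, $H_1 = C_1 \oplus H_2$, and $C_1 = \Hom^2(\E,\E\sQ) = \End^2(\E) \oplus \k$. The element $(x,r)$ of $C_1$ acts by $g \mapsto gx + r\,\delta g$, so the image of $C_1$ is $J$. Finally $H_2 = \End^{2\l-2}(\E^2\1_{\l-4})$ vanishes unless $\l=0$ and $N \ge 4$, when it is one dimensional. This proves the first two claims.

Let $\l=0$, and let $\psi \in H_2$ correspond to $T(-2)$. Write $\cl(h) = (V\varepsilon)(h\R)(U\eta')$ for the closure of the last factor of $h : U\E \to V\E$. Expanding the mates gives $\psi \cdot 1 = \cl(T^2) = 0$ and $\psi \cdot T = \cl(T_2T_1T_2)$. Both $\ell$ and $\rho$ vanish on the latter, because four crossings on $\E^3$ give zero.

The element $\phi = (\sigma^{-1}\eta)\E$ satisfies $\phi \cdot T = 1$ and $\phi \cdot 1 = \theta_0\E$. Decomposing it in $C_1 \oplus H_2$, we find
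$$1 = T\theta_0 + r\,\delta T + r'\,\psi \cdot T$$
for some scalars $r,r'$. Applying $\rho$ gives $r\kappa=1$. Applying $\ell$ then gives $\ell(T\theta_0)=2$.
\end{proof}

\subsection{The braid relation}
We say that the braid relation holds at $(\l,\l-2)$ if $T_1T_2T_1 = T_2T_1T_2 \ne 0$ on $\E\1_\l\E\1_{\l-2}\E$. The next lemma is our only use of (W4).

\begin{Lemma}\label{lem:zero}
Let $N \ge 4$ be even and $\l=0$. If $u \in S^2$ satisfies $TuT=T$, then $(1-Tu)(1-uT)=0$ and the triangle in {\rm (W4)} splits.
\end{Lemma}

\begin{proof}
Let $i$ and $p$ be the maps in the triangle. Let $d$ be the least cohomological degree in which $\G$ has a nonzero endomorphism, allowing any twist. By the long exact sequences, $h \mapsto ihp$ identifies the endomorphisms of $\G$ of degree $d$ with those of $\E\E$ of degree $d-2$. By Lemma \ref{lem:low}, $d=0$ and $\End(\G)=\k$. After rescaling $i$ we have $T=ip$.

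Now $TuT=T$ says that $pui=1$, so the triangle splits. Moreover $p(1-uT)=0$, so $1-uT$ factors through $i$. The result follows since $(1-Tu)i=0$.
\end{proof}

\begin{Lemma}\label{lem:braid}
Suppose $\l-4 \ge -N$ and $1 \in S^2T + TS^2$. Then the braid relation holds at $(\l,\l-2)$ for a unique rescaling of $T(\l-2)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:low} it suffices to show that $T_1T_2T_1 \ne 0$. The element $w = T_2T_1T_2$ is nonzero and $T_1w=0$. So the hypothesis gives $w \in T_1\End^{-4}(\E^3)$.

Use (\ref{eq:H}) with $m=3$, $d=-4$ and $\mu=\l-4$. Here $C_0=0$, so $\End^{-4}(\E^3) = C_1 \oplus H_2$. The summand $C_1 = \Hom^{-2}(\E^2,\E\sP_{\l-2}\E)$ is spanned by $T_1T_2$, which is killed by $T_1$. The mate of an element of $H_2$ factors through $\sigma^{(2)}\E$, where $\sigma^{(2)} = (\sigma\E)(\E\sigma)$. Now $\sigma^{(2)}$ is the mate of $T_2T_1$, so $(\R T)\sigma^{(2)}$ is the mate of $T_1T_2T_1$. If this were zero, $T_1$ would kill $H_2$ too, and $w$ would vanish.
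\end{proof}

\subsection{Moving a dot across a crossing}

\begin{Proposition}\label{prop:move}
Suppose the braid relation holds at $(\l+2,\l)$, with common value $w$.
\begin{enumerate}
\item There is a linear form $c$ on $S^0$ with kernel $J$ such that $c(1)=1$, $c(xT)=0$ and $c(yT)=c(Ty)=a(y)$ for all $x,y$. Moreover
\begin{equation}\label{eq:middle}
T_1T_2\,y_2\,T_1T_2 = (b(y)-a(y))\,w.
\end{equation}
\end{enumerate}
Now suppose that $y \in \End^2(\E\1_\l)$ has $a(y)=1$, and put $b=b(y)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item A class $\theta \in \HH^2(Y(\l))$ is transient if and only if $T\theta T=0$.
\item If $b \ne 2$, there is $x \in \End^2(\E\1_{\l-2})$ with $a(x)=1$ such that $u = y+(b-1)x$ satisfies
\begin{equation}\label{eq:ux}
uT - Tx = 1 = Tu - xT.
\end{equation}
\item If in addition $\l-4 \ge -N$, then after rescaling $T(\l-2)$ the braid relation holds at $(\l,\l-2)$, and $b(x) = 1/(2-b)$.
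\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $g \in S^0$ act on the last two factors of $\E^3$. Define $\ell'$ and $\rho'$ by
$$T_1gT_1T_2 = \ell'(g)w, \qquad T_2T_1gT_1 = \rho'(g)w.$$
We have the following values; the two blank entries are not yet known.
$$\begin{array}{c|cccccc}
 & 1 & Tx & \delta T & xT & yT & Ty \\ \hline
\ell & 1 & -a(x) & -\kappa & 0 & 0 & b(y) \\
\ell' & 0 & -a(x) & -\kappa & 0 & -a(y) & \\
\rho & 1 & 0 & \kappa & -a(x) & b(y) & 0 \\
\rho' & 0 & 0 & \kappa & -a(x) & & -a(y)
\end{array}$$
For the column $\delta T$, apply $\delta$ to $T_1T_2T_1T_2 = 0 = T_2T_1T_2T_1$ and use $\delta T_1=0$. The other columns follow from the braid relation and $x_3T_1=T_1x_3$.

So $\ell-\ell'$ and $\rho-\rho'$ both vanish on $J$ and take the value $1$ on the identity. By Lemma \ref{lem:J} they are equal; call this form $c$. Its stated values can be read from the table. Finally, $\ell'(Ty) = \ell(Ty)-c(Ty)$ is (\ref{eq:middle}).

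(ii) By (i) we can write $yT-1 = Tx_0 + r\,\delta T$. Applying $\rho$ and $\ell$ gives
$$r\kappa = b-1, \qquad a(x_0) = 1-r\kappa = 2-b.$$
If $\kappa=0$ then $a(x_0)=1$, contrary to (\ref{eq:kappa}). So $\kappa \ne 0$. Hence $a$ and $\tau$ have the same kernel on $\End^2(\E\1_{\l-2})$, namely $\HH^2(Y(\l-2))$. Apply this to $\theta\E$.

(iii) Put $x = x_0/(2-b)$. Then $\tau(x)=-1/\kappa$, so $\delta T = \kappa(Tx-xT)$. Therefore
$$yT-1 = (2-b)Tx + (b-1)(Tx-xT),$$
which is $uT-Tx=1$.

The forms $c$, $\ell$ and $\rho$ all vanish on $Tu-xT-1$. So this element lies in $J$, has no $\delta T$ component, and equals $Tz$ with $a(z)=0$. Thus $z$ comes from $\HH^2(Y(\l-2))$ and is central in $S$. Since $u$ and $x$ commute,
$$u(Tu-xT) - (Tu-xT)x = (uT-Tx)u - x(uT-Tx).$$
This reads $u-x+z = u-x$. So $z$ acts by zero.

(iv) Lemma \ref{lem:braid} applies by (\ref{eq:ux}). Work on $\E\1_\l\E\1_{\l-2}\E$, where $y$ and $x$ occupy the first two positions. Multiply
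$$T_1x_2 = y_1T_1 + (b-1)x_2T_1 - 1$$
by $T_1T_2$ on the left and by $T_2$ on the right. Using (\ref{eq:middle}) in weight $\l-2$, we get
$$b(x) = b + (b-1)(b(x)-1).$$
Hence $(2-b)\,b(x)=1$.
\end{proof}

\begin{Remark}\label{re:two}
If $(N,\l)=(2,0)$ then $J=S^0$, so the form $c$ is not needed. The same proof gives (\ref{eq:ux}), with $u=y$, for any $y$ with $b(y)=1$.
\end{Remark}

\subsection{Traces}
Let $\l=-n \le 0$. For $g \in \End^d(\E\1_\l U)$ we close the first factor and put
$$\tr(g) = (\varepsilon'U)(\R g)(\eta U) \in \End^{d+2-2n}(U).$$
This is a map of $\End^*(U)$-bimodules, and on $S$ it commutes with $\delta$. If $n \ge 1$ then $\tr(T)=0$ by degree. If $n=0$ then $\tr(T) \ne 0$, since it is the mate of $\varepsilon'\sigma$ and $\sigma$ is invertible.

For an endomorphism $h$ of the right factor of $\E\1_\l\E$ we have
\begin{equation}\label{eq:R2}
\tr(ThT) = \gamma\,\E\tr(h).
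\end{equation}
To see this, substitute $(\R T)(\eta\E) = (\sigma\E)(\E\eta)$ and $(\varepsilon'\E)(\R T) = (\E\varepsilon')(\sigma'\E)$. Then move $h$ past $\sigma$ and use (\ref{eq:gamma}).

Suppose that $u$ and $x$ commute and $uT-Tx=1$. Induction gives $u^iT - Tx^i = \sum_{j<i} u^jx^{i-1-j}$, and hence
$$-Tx^mT = \sum_{i=0}^{m-1} x^{m-1-i}Tx^i + \sum_{j=0}^{m-2}(m-1-j)\,u^jx^{m-2-j}.$$
For $n \ge 1$ we conclude that
\begin{equation}\label{eq:trace}
-\gamma\,\E\tr(x^m) = \sum_{j=0}^{m-2}(m-1-j)\tr(u^j)\,x^{m-2-j}.
\end{equation}

\subsection{The first dot}

\begin{Proposition}\label{prop:first}
Let $N \ge 3$. If $N$ is even, assume that $T\theta T \ne 0$ for some $\theta \in \HH^2(Y(0))$; by Lemma \ref{lem:J} this is automatic outside characteristic two. Then, after rescaling, the braid relation holds at $(2-\nu,-\nu)$, and there is $y \in \End^2(\E\1_{-\nu})$ with $a(y)=1$ and $b(y)=\nu-2$.
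\end{Proposition}

\begin{proof}
If $N$ is even, the braid relation follows from Lemmas \ref{lem:zero} and \ref{lem:braid}. We take for $y$ a suitable multiple of $\theta\E$. It commutes with $T(-2)$, so $b(y)=0$.

Let $N$ be odd. Lemma \ref{lem:low} and its transpose show that $T_2T_1T_2$ and $T_1T_2T_1$ both span $\End^{-6}(\E^3\1_{-3})$. This gives the braid relation. Take $\l=-1$, and let $\Lambda \subset \k^2$ be the image of $\End^2(\E\1_{-1})$ under $(a,b)$.

Since $\sigma$ is split injective, $\varepsilon$ extends along it. By adjunction this means that $\varepsilon = \varepsilon'(\R y)\sigma$ for some $y$. Then $\tr(yT) = (\varepsilon\E)(\E\eta) = 1$. But $\tr$ vanishes on $J$. So Proposition \ref{prop:move}(i) gives $a(y)\beta=1$, where $\beta=\tr(1)$. Thus $\beta \ne 0$ and $a$ is nonzero on $\Lambda$. By transposition, so is $b$.

Suppose $(1,-1) \notin \Lambda$. Then $\Lambda$ is a line spanned by some $(a,b)$ with $ab(a+b) \ne 0$. The numbers $2a-b$ and $2b-a$ have nonzero sum. After transposing if necessary, we can therefore choose $y$ with $a(y)=1$ and $b=b(y) \ne 2,-1$. Take $x$ from Proposition \ref{prop:move}(iii), and put $\theta = \tr(y) \in \HH^2(Y(-1))$. Equation (\ref{eq:trace}) with $m=3$ reads
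$$-\gamma\,\E\tr(x^3) = \theta\E + \beta(b+1)x.$$
The form $a$ vanishes on the left side, so $T\theta T = \beta(b+1)T \ne 0$. Hence $\E\theta$ gives the point $(0,\beta(b+1))$ of $\Lambda$. This is a contradiction.
\end{proof}

\section{Obtaining formality without deformations}

\subsection{Formality of the commutator}

\begin{Proposition}\label{prop:split}
Suppose that for $n = \nu, \nu+2, \dots, N$ we have $y^{(n)} \in \End^2(\E\1_{-n})$ with $a(y^{(n)})=1$, and that consecutive ones are related as $y$ and $x$ are in Proposition \ref{prop:move}{\rm (iii)}. Then for $y=y^{(n)}$ the map
$$\sigma + \sum_{j=0}^{n-1}(\R y^j)\eta : \E\R\la 2 \ra \oplus \bigoplus_{j=0}^{n-1}\1\la -2j \ra \to \R\E\1_{-n}$$
is an isomorphism.
\end{Proposition}

\begin{proof}
For $0 \le i<n$ the map $\varepsilon'(\R y^i)\sigma$ corresponds to an element of $\End^{2i-2n}(\E)=0$. So $\varepsilon'(\R y^i)$ factors through $\sP_{-n}$.

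We claim that the scalar $\tr(y^{n-1})$ is nonzero. If $n=1$, then $\eta$ is the inclusion of $\sP_{-1}=\1$, and $\varepsilon'$ is nonzero on this summand. If $n=2$, then (\ref{eq:R2}) in weight zero gives $\gamma\,\E\tr(y) = -\tr(T) \ne 0$. To pass from $n$ to $n+2$, use (\ref{eq:trace}) with $m=n+1$. Since $\tr(y^i)=0$ for $i<n-1$ by degree, its right side is $\tr(y^{n-1})$. This proves the claim.

The composite of $(\R y^j)\eta$ with $\varepsilon'(\R y^i)$ is $\tr(y^{i+j})$. These entries vanish above the antidiagonal and are invertible on it. So $\bigoplus_j \1\la -2j \ra \to \sP_{-n}$ is split injective. By (W1) it is an isomorphism on each cohomology sheaf, and the result follows.
\end{proof}

\subsection{Divided powers}
Let $NH_r$ be the nil affine Hecke algebra on $r$ strands. We use the standard fact that it is the endomorphism algebra of $\k[X_1,\dots,X_r]$ as a free graded module over the symmetric polynomials \cite{L,R}.

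\begin{Lemma}\label{lem:div}
If each $\E^r\1_\mu$ carries a graded unital action of $NH_r$, then {\rm (S3)} holds. If {\rm (S1)} holds, then so do {\rm (S3)} and {\rm (S4)}.
\end{Lemma}

\begin{proof}
Idempotents split in our derived categories. So the matrix units give $\E^r \cong \E^{(r)} \otimes H^\star(\mathrm{Fl}_r)$ for some kernel $\E^{(r)}$, where $\mathrm{Fl}_r$ is the full flag variety. Lemma \ref{lem:low} gives the statement about $\End^d(\E^{(r)})$.

In particular these kernels have local endomorphism rings, so the Krull--Schmidt theorem applies to finite sums of their shifts. Cancelling in $\E^r\E^s = \E^{r+s}$ gives the product formula, as in \cite[Corollary 4.7]{CKL}. Put $\F^{(r)}(\l) = \E^{(r)}(\l)_R\la -r\l \ra$. Cancelling in $(\E^r)_R \cong (\E^r)_L\la 2r\l \ra$ gives the other adjunction.

For (S4), the summand $\E\E^{(r)}$ of $\E^{r+1}$ corresponds to the polynomials symmetric in $X_2,\dots,X_{r+1}$. This module has basis $1,X_1,\dots,X_1^r$. The top projection $\pi$ takes the coefficient of $X_1^r$, and the matrix $\pi(X_1^{i+j})$ is invertible. The case of $\E^{(r)}\E$ is symmetric.
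\end{proof}

\subsection{Proof of Theorem \ref{th:formal}}
For $N \le 2$ the result is contained in Theorem \ref{th:main}, whose proof does not use this subsection. Let $N \ge 3$.

Start with the element of Proposition \ref{prop:first}, taking $-\theta_0\E/2$ if $N$ is even. Repeated use of Proposition \ref{prop:move} gives $y^{(n)} \in \End^2(\E\1_{-n})$ with
$$a(y^{(n)}) = 1, \qquad b(y^{(n)}) = (n-2)/n \quad (n<N).$$
Each step is allowed because $2-(n-2)/n = (n+2)/n \ne 0$. Do the same in the transposed action, starting from $-y^{(1)}$ or $\E\theta_0/2$. We now have a chosen dot on each factor $\E$, and all braid relations hold. Proposition \ref{prop:split} and its transpose show that every $\sP_\l$ splits.

It remains to construct an action of $NH_r$ on $\E^r\1_\mu$. Its polynomial generators need not act on single factors. For $\l<0$ put $\alpha_\l = u-x = y+(b-2)x$, in the notation of (\ref{eq:ux}). For $\l>0$ use the negative of the corresponding element of the transposed action. For $h$ in the span of the chosen dots, define $\partial_\l(h)$ by $T(\l)hT(\l) = \partial_\l(h)T(\l)$. For $\l \ne 0$, Proposition \ref{prop:move} gives
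\begin{equation}\label{eq:leibniz}
\begin{gathered}
T(\l)h = (h-\partial_\l(h)\alpha_\l)\,T(\l) + \partial_\l(h),\\
\partial_\l(\alpha_\l)=2, \qquad \partial_{\l\pm2}(\alpha_\l)=-1.
\end{gathered}
\end{equation}

If $N$ is even we also need $\alpha_0$. Put $t=T(0)$, $y=-\theta_0/2$ and $s=yt-ty$. We have $tyt=-t$, and Lemma \ref{lem:zero} gives $1+ty+yt+ty^2t=0$. It follows that
$$s^2=1, \qquad (sys)t-ty = 1 = t(sys)-yt.$$
Define $\alpha_0 = sys-y$. Then (\ref{eq:leibniz}) holds for $T(0)$, with $h$ a chosen dot or $\alpha_0$, and $\partial_0(\alpha_0)=2$.

We must compare $\alpha_0$ with the neighbouring crossings. Work on $\E\1_0\E\1_{-2}\E$. Let $T=T(-2)$, and let $u,x$ be as in (\ref{eq:ux}) for $\l=-2$. Then $y=u+x$ and $xt=tx$, so $s=ut-tu$. The element $s'=xT-Tx$ satisfies $s'^2=1$ and $s'xs'=u$. Write $\Delta(g)=ug-gx$ and $w=tTt=TtT$. Using (\ref{eq:ux}) we compute
\begin{align*}
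ss't &= \Delta(ts't) = \Delta(xw-wx), & xw-wx &= TsT-tT+Tt,\\
Tss' &= \Delta(TsT)-sT, & \Delta(Tt)&=t, \quad \Delta(tT)=sT+t.
\end{align*}
Hence $ss't=Tss'$. Conjugating $xt=tx$ by $ss'$ shows that $sus$ commutes with $T$. It also commutes with $x$, and therefore with $s'$ and $u$. So $\alpha_0=sus-u$ commutes with the chosen dots, and
$$T\alpha_0 = (\alpha_0+\alpha_{-2})T-1.$$
The relation with $T(2)$ follows by transposition. Thus (\ref{eq:leibniz}) holds in all weights, with $\alpha_0$ added to the span of the dots.

Finally consider $\E^r\1_\mu$ with $r \ge 2$. By transposition assume $\mu+r \le 0$. If $(r,\mu)=(2,-2)$, Lemma \ref{lem:zero} already gives the decomposition needed in the proof of Lemma \ref{lem:div}. Otherwise, whenever $T(0)$ occurs so does $T(-2)$, and so the dots and the $\alpha$'s all commute. Put
$$X_r = y^{(-\mu)}, \qquad X_i = X_{i+1}+\alpha_{\mu+2(r-i)} \quad (1 \le i<r).$$
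The form $\partial$ attached to $T_i$ takes the value $1$ on $X_i$, the value $-1$ on $X_{i+1}$, and zero on the other $X_j$. So (\ref{eq:leibniz}) gives the relations of $NH_r$, and Lemma \ref{lem:div} completes the proof. \qed

\section{Proof of the nil affine Hecke relations}\label{se:hecke}

\subsection{One dot determines the rest}

\begin{Proposition}\label{prop:one}
Let $N \ge 3$, and suppose the braid relation holds at $(2-\nu,-\nu)$. Let $X \in \End^2(\E\1_{-\nu})$ satisfy $a(X)=b(X)=1$. Then $X$ and these two crossings extend uniquely to a solution of {\rm (S1)}. This solution gives a strong action.
\end{Proposition}

\begin{proof}
Apply Proposition \ref{prop:move} with $\l=-\nu$ and $y=X$. Since $b=1$ we have $u=y$, so (\ref{eq:ux}) is the last relation in (S1). The new dot again has $a=b=1$, and the next braid relation holds. We can therefore continue down to weight $-N$. For the remaining weights, do the same in the transposed action, starting at $\l=\nu-2$. This proves (S1).

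The extension is unique by the injectivity in Lemma \ref{lem:J} and the uniqueness in Lemma \ref{lem:braid}. Condition (S2) follows from Proposition \ref{prop:split} and its transpose; in weight zero it is just the invertibility of $\sigma$. Lemma \ref{lem:div} gives (S3) and (S4).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
If $N \le 1$, take $X=0$. The units are isomorphisms by the proof of Lemma \ref{lem:low}, and there is nothing else to check.

Let $N \ge 2$ be even. Under the hypotheses of (i) or (ii) there is $\theta \in \HH^2(Y(0))$ with $T\theta T \ne 0$. Outside characteristic two we take $\theta_0$. In characteristic two we take a class which is not transient, and use (\ref{eq:kappa}) together with $\kappa \ne 0$ from Lemma \ref{lem:J}.

If $N=2$, let $X(-1)$ be the multiple of $\theta\E$ with $a=1$. The transpose of Remark \ref{re:two} gives $X(1)$ satisfying (S1). Proposition \ref{prop:split} and Lemma \ref{lem:div} finish this case.

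Let $N \ge 3$. Proposition \ref{prop:first} gives the braid relation at $(2-\nu,-\nu)$, and an element $y \in \End^2(\E\1_{-\nu})$ with $(a,b)=(1,\nu-2)$. By Proposition \ref{prop:move}(ii), for $\theta \in \HH^2(Y(-\nu))$ we have
\begin{equation}\label{eq:transient}
\theta \text{ is transient} \iff T\theta T=0 \iff b(\E\theta)=0.
\end{equation}

The map $\theta \mapsto \E\theta$ embeds $\HH^2(Y(-\nu))$ in $\End^2(\E\1_{-\nu})$ with codimension at most one. For $\nu=2$ this is Lemma \ref{lem:delta}. For $\nu=1$ it follows from (\ref{eq:H}) with $m=1$ and $d=2$, where the complement is $\End^0(\E\1_{-3})=\k$. Since $a(\E\theta)=0$ and $a(y)=1$,
$$\End^2(\E\1_{-\nu}) = \k y \oplus \HH^2(Y(-\nu)).$$
The elements with $a=b=1$ are therefore exactly the $y+\E\theta$ with
$$b(\E\theta) = 3-\nu.$$

By Proposition \ref{prop:one}, each solution gives a strong action. Conversely, the crossings of a strong action are nonzero multiples of ours. After an overall rescaling $(X,T) \mapsto (cX,c^{-1}T)$, the braid relation forces the two central ones to agree with ours. Its dot on $\E\1_{-\nu}$ is then a solution.

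If $3-\nu \ne 0$ in $\k$, then by (\ref{eq:transient}) a solution exists if and only if some class is not transient. The only other case is that of odd $N$ in characteristic two, where $\theta=0$ is a solution. In both cases the solutions, when they exist, form an affine space over $V(-\nu)^{tr}$. The overall rescaling accounts for the factor $\k^\times$. \qed

\subsection{Geometric categorical actions}
We end by recovering the strong action of \cite[Theorem 2.5]{CKL}. The weights of one parity in a geometric categorical $\sl_2$ action satisfy (W1)--(W4). The crossing is, up to scalar, the projection of $\E\E$ to its top cohomology sheaf followed by the inclusion of the bottom one.

The deformation condition says that the obstruction class $\theta$ of the deformation of $Y(\l)$ induces an isomorphism between these two sheaves \cite[Remark 5.3]{CKL}. So $T\theta T \ne 0$. A transient class commutes with $T$, so $\theta$ is not transient, and Theorem \ref{th:main} applies in every characteristic. Our divided powers agree with the given sheaves: by induction on $r$, compare the cohomology sheaves of $\E * \E^{(r)}$ in the two descriptions.

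\begin{thebibliography}{CKL2}

\bibitem[AT]{AT} N. Addington and R. Takahashi, A categorical $\sl_2$ action on some moduli spaces of sheaves, arXiv:2009.08522.

\bibitem[B]{B} T. Beckmann, Atomic objects on hyper-K\"ahler manifolds, arXiv:2202.01184.

\bibitem[Ca]{Ca} A. C\u{a}ld\u{a}raru, The Mukai pairing II: the Hochschild--Kostant--Rosenberg isomorphism, \emph{Adv. Math.} 194 (2005).

\bibitem[C]{C} S. Cautis, Rigidity in higher representation theory, arXiv:1409.0827.

\bibitem[CKL]{CKL} S. Cautis, J. Kamnitzer and A. Licata, Coherent sheaves and categorical $\sl_2$ actions, arXiv:0902.1796.

\bibitem[CKL2]{CKL2} S. Cautis, J. Kamnitzer and A. Licata, Derived equivalences for cotangent bundles of Grassmannians via categorical $\sl_2$ actions, arXiv:0902.1797.

\bibitem[CL]{CL} S. Cautis and A. Lauda, Implicit structure in 2-representations of quantum groups, arXiv:1111.1431.

\bibitem[CR]{CR} J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $\sl_2$-categorification, \emph{Ann. of Math.} 167 (2008).

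\bibitem[ES]{ES} D. Eisenbud and F.-O. Schreyer, Relative Beilinson monad and direct image for families of coherent sheaves, \emph{Trans. Amer. Math. Soc.} 360 (2008).

\bibitem[HT]{HT} D. Huybrechts and R. Thomas, Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes, \emph{Math. Ann.} 346 (2010).

\bibitem[L]{L} A. Lauda, A categorification of quantum $\sl(2)$, \emph{Adv. Math.} 225 (2010).

\bibitem[M]{M} E. Markman, Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular, arXiv:2107.13991.

\bibitem[R]{R} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\end{thebibliography}

\end{document}
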